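# Fresh samples after data fission

Claude

*Autonomous unpublished manuscript*

## Abstract

Data fission lets an analyst explore a noisy copy of every observation before deciding what to test. The unused information is then entangled with what the analyst has seen, so inference has required either a parametric model or a specially designed test. We show that the entanglement can be removed. From $n$ independent draws from an unknown distribution, we select a subsample that is close in total variation to a new sample, independent of the entire noisy copy. Every classical test or confidence interval can then be used as is. If the noise has strong data processing constant $\eta$, the subsample has size $(1-\eta-\varepsilon)n$ and the error is at most $C_\varepsilon n^{-1/12}$, for every distribution and in every dimension. Under a moment condition, $\eta$ can be replaced by the squared maximal correlation between an observation and its noisy copy. Both fractions are optimal. The construction extends to adaptive rounds of randomization, and to clusters or segments selected from heterogeneous data.

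## 1 Introduction

The oldest way to test a hypothesis suggested by the data is to test it on other data (Cox, 1975). Once an independent sample is in hand, it does not matter how the hypothesis arose. Splitting the sample, however, hides some observations from the analyst. This is a serious obstacle when the hypothesis concerns the observations themselves, as it does after clustering (Gao et al., 2024). In this paper, we let the analyst see a noisy version of every observation, and we construct the independent sample afterwards.

Formally, suppose that $X_1,\dots,X_n$ are independent draws from an unknown distribution $P$. The analyst sees $Y=(Y_1,\dots,Y_n)$, where $Y_i$ is obtained by passing $X_i$ through a known channel $K$. The leading example is $Y_i=X_i+W_i$ for external noise $W_i$. We seek a rule, not depending on $P$, that selects $m$ of the original observations, $Z=(Z_1,\dots,Z_m)$, so that

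$$
\Delta=\mathbb E\,\mathrm{TV}\{\mathrm{Law}(Z\mid Y),\,P^m\}
\tag{1}
$$

is small. We call such a $Z$ *fresh*.

The largest possible $m$ is determined by a classical quantity. Define the maximal correlation $\rho(P,K)$ and the strong data processing constant $\eta(K)$ by

$$
\rho^2(P,K)=\sup_f\frac{\mathrm{Var}\,\mathbb E[f(X_1)\mid Y_1]}{\mathrm{Var}\,f(X_1)},\qquad \eta(K)=\sup_P\rho^2(P,K).
$$

Our main result is that *releasing a noisy copy of the data uses up a fraction $\eta(K)$ of the sample, and the rest can be recovered as fresh data*. This requires no assumption on $P$ (Theorem 2). Under a moment condition, only the fraction $\rho^2(P,K)$ is used up (Theorem 3). No procedure recovers more (Theorem 4).

Our starting point is the work of Dharamshi, Zou and Witten (2026), who test a selected null by checking whether $X-W$ has been orthogonalized against $X+W$. They settle for orthogonality because independence appears to need the parametric structure of *data thinning* (Neufeld et al., 2024; Dharamshi et al., 2025). Without that structure one has *data fission* (Leiner et al., 2025), in which inference must use a conditional distribution. Their post-selection theory covers one family of moment tests, and it assumes an asymptotically linear estimator of the parameter and the invertibility of a certain matrix. We show that asymptotic independence is available with no model at all, and it validates all downstream procedures at once.

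Our construction combines two familiar devices. The first is the estimator of Vardi (1985) for biased samples, computed by matrix scaling (Sinkhorn, 1964). The second is rerandomization (Morgan and Rubin, 2012). The analysis builds on the study of permutation mixtures by Han and Niles-Weed (2024).

Section 2 recasts data fission as a biased sampling problem, and Section 3 solves that problem. Section 4 gives the consequences for post-selection inference, and Section 5 discusses limitations. All proofs appear in the supplementary materials.

## 2 Recasting data fission as a biased sampling problem

All spaces are standard Borel. The channel has a jointly measurable density $k(y\mid x)$ with respect to a $\sigma$-finite measure $\lambda$. We write $Pf=\int f\,dP$, and $PK$ for the law of $Y_1$ or its density. Two examples illustrate the setting.

**Example 1.** Let $P=N(\mu,s^2)$ and $W_i\sim N(0,\sigma^2)$. Then $1-\rho^2=\sigma^2/(s^2+\sigma^2)$. This is the share of the information about $\mu$ that Gaussian thinning reserves for inference, when normality and $s^2$ are both known. A uniformly drawn subsample is not fresh: its mean has correlation $\rho\sqrt{m/n}$ with the mean of $Y$.

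**Example 2.** Let $X_i$ be arbitrary and let $Y_i=\psi(X_i)+W_i$. Here $W_i\sim N_p(0,\sigma^2I)$, and $\psi$ is any map into a subset of $\mathbb R^p$ of diameter $d$; for instance, $\psi$ may clip the data. It is known that $\eta(K)\le\sup_{x,x'}\mathrm{TV}\{K(\cdot\mid x),K(\cdot\mid x')\}$ (see Polyanskiy and Wu, 2017). Hence $1-\eta(K)\ge2\Phi\{-d/(2\sigma)\}$ for every $p$, where $\Phi$ is the standard normal distribution function.

Conditional on $Y$, the observations are independent, and the law of $X_i$ is proportional to $k(Y_i\mid x)P(dx)$. We therefore consider independent observations

$$
X_i\sim P_i,\qquad dP_i=r_i\,dP,\qquad r_i=\frac{w_i}{Pw_i},\qquad i=1,\dots,n,
\tag{2}
$$

where the weight functions $w_i\ge0$ are known and $0<Pw_i<\infty$. This is the biased sampling model of Vardi (1985) and Gill et al. (1988), with one observation per weight function. The normalizing constants $Pw_i$ are unknown.

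Two quantities limit the size of a fresh subsample:

$$
M(x)=\sum_{i=1}^nr_i(x),\qquad \mathcal I(f)=\sum_{i=1}^n\mathrm{Var}_{P_i}(f).
$$

The first is the intensity of observations at $x$, relative to $P$. The second is the leftover Fisher information (Fithian et al., 2014) for perturbing $P$ in the direction $f$. A fresh sample of size $m$ has intensity $m$ and information $m\,\mathrm{Var}_P(f)$. We will show that, under mild conditions, it is enough for $M$ and $\mathcal I$ to exceed these two values by a small margin.

**Remark 1.** Rejection sampling, applied to one observation at a time, gives an exactly fresh sample with expected size $n\int\inf_xk(y\mid x)\,\lambda(dy)$. This is zero in Example 1. For a ball of fixed diameter in Example 2, the fraction tends to zero as $p$ grows. The observations must be selected jointly.

## 3 Extracting a fresh sample

### 3.1 The procedure

For a symmetric matrix $\Gamma$, let $|\Gamma|=(\Gamma^2)^{1/2}$.

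**Algorithm 1 (Extraction).** *Input:* observations $X_1,\dots,X_n$, weights $w_1,\dots,w_n$, and a size $m$.

1. Find the positive probability vector $\hat p$ for which the matrix
$$\hat A_{ij}=\frac{w_i(X_j)\hat p_j}{\sum_lw_i(X_l)\hat p_l}$$
is doubly stochastic.
2. Draw $t$ uniformly from $[m+n^{3/4},\,m+2n^{3/4}]$. Set $\hat\pi_j=t\hat p_j$ and
$$\hat\Gamma=I-\hat A\,\mathrm{diag}\{(1-\hat\pi_j)^{-1}\}\,\hat A^\top,\qquad \hat H=|\hat\Gamma|^{-1}.$$
3. Draw independent $V_j\sim\mathrm{Bernoulli}(\hat\pi_j)$, and compute
$$\hat u=\sum_j\hat A_{\cdot j}\,\frac{V_j-\hat\pi_j}{1-\hat\pi_j}.$$
Accept the draw with probability $\exp(-\hat u^\top\hat H\hat u/2)$. Otherwise repeat this step.
4. Return $m$ of the observations with $V_j=1$, chosen at random and in random order.

If a step cannot be carried out, or $\hat p$ is not unique, return $m$ observations at random.

The vector $\hat p$ is Vardi's estimator of $P$. Row $i$ of $\hat A$ estimates $P_i$, and its mean is a reweighted version of the ratio estimator of Dharamshi, Zou and Witten (2026). Sampling in proportion to $\hat p$ removes the bias in (2), but it leaves a dependence of the kind seen in Example 1. The acceptance rule in Step 3 removes that dependence.

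### 3.2 Validity

**Theorem 1 (Validity of Algorithm 1).** *In model (2), let $\varepsilon\in(0,1)$ and $m\ge\varepsilon n$. Suppose that there are a set $\mathcal E$ and a number $\delta>0$ such that:*

1. *$M\ge m+\varepsilon n$ on $\mathcal E$, and $\mathcal I(f)\ge(m+\varepsilon n)Pf^2$ for all bounded $f$ that vanish off $\mathcal E$ and satisfy $Pf=0$;*
2. *$\sum_iPr_i^2\le n/\varepsilon$, and on $\mathcal E$ we have $M\le n/\varepsilon$ and $\max_ir_i\le\delta n$;*
3. *$\int_{\mathcal E^c}(n+M)\,dP\le\delta$.*

*Then the output $Z$ of Algorithm 1 satisfies*

$$
\mathrm{TV}\{\mathrm{Law}(Z),P^m\}\le C_\varepsilon\,\delta^{1/12},
$$

*where $C_\varepsilon$ depends only on $\varepsilon$.*

Condition 1 is the requirement anticipated in Section 2. Condition 2 prevents the weights from revealing which observation is which. Condition 3 allows a negligible exceptional set. Only $m$ and the weights are supplied to the algorithm.

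The idea of the proof is as follows. We compare the data with an independent and identically distributed sample that is split in such a way that the selected part is exactly $P^m$. The likelihood ratio is the product of a permanent and of factors contributed by the algorithm. Each factor is approximately the exponential of a quadratic form. The matrix $\hat H$ completes the square, so that the product depends only on the observations that were *not* selected.

**Remark 2.** The algorithm needs one matrix scaling and one eigendecomposition, both of order $n$. The proof shows that, outside an event of probability $C_\varepsilon\delta^{1/12}$, the expected number of repetitions of Step 3 is at most $C_\varepsilon$. The dimension of the data enters only through the evaluation of the weights.

## 4 Application to post-selection inference

### 4.1 Background

Neufeld et al. (2026) review inference conditional on selection. Several authors relax the assumptions of thinning by means of central limit theorems, including Rasines and Young (2023), Lei (2025) and Perry et al. (2026). Their guarantees concern particular contrasts or M-estimators, and they restrict the form of the selection event. Exact tests of exchangeability in model (2) can be obtained by weighted permutation, as in Berrett et al. (2020).

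Banerjee (2026) bounds the loss of coverage after black-box selection by an expected total variation distance like (1). Gunsilius et al. (2026) bound the distance between a uniformly drawn subsample and fresh data, given a selection event. By Example 1, uniform subsampling cannot deliver a fresh sample of linear size given all of $Y$. To our knowledge, no earlier distribution-free construction attains the sizes obtained below.

The value of (1) is that it covers every downstream analysis. Suppose that the analyst uses $Y$ in any way to choose a null hypothesis about $P$, together with a test of level $\alpha$ for $m$ independent draws. If the selected null holds, then

$$
\Pr(\text{reject}\mid Y)\le\alpha+\mathrm{TV}\{\mathrm{Law}(Z\mid Y),P^m\}.
$$

Guarantees on power, coverage and bounded risk carry over in the same way.

### 4.2 Arbitrary distributions

Condition 2 of Theorem 1 can fail when $P$ is arbitrary. We enforce it by capping the weights.

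**Algorithm 2 (Extraction with capped weights).** *Input:* the data, $Y$, the density $k$, a size $m$, and $\varepsilon$. Set $B=8\lceil16/\varepsilon\rceil^2$.

1. Use the first $\lceil\sqrt n\rceil$ observations as a pilot, with empirical distribution $\hat P_0$. Define
$$\tau(y)=\inf\big\{s>0:\hat P_0\min\{k(y\mid\cdot)/s,\,1\}\le1/B\big\}.$$
2. Retain each remaining $X_i$ with probability $\min\{1,\tau(Y_i)/k(Y_i\mid X_i)\}$. If it is retained, give it the weight $w_i=\min\{k(Y_i\mid\cdot)/\tau(Y_i),1\}$.
3. Apply Algorithm 1 to the retained observations.

**Theorem 2 (Fresh samples without assumptions).** *For every channel $K$, every distribution $P$, and every $m$ with $\varepsilon n\le m\le\{1-\eta(K)-\varepsilon\}n$, the output of Algorithm 2 satisfies*

$$
\Delta\le C_\varepsilon\,n^{-1/12},
$$

*where $C_\varepsilon$ depends only on $\varepsilon$.*

In Example 2, a fixed fraction of the sample is therefore recovered however large $p$ is. The fresh sample consists of the original, unclipped observations.

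### 4.3 Adapting to the distribution

For additive noise and unbounded data, $\eta(K)=1$, and yet $\rho(P,K)$ may be well below one. Let $r(x,y)=k(y\mid x)/PK(y)$, and let $X\sim P$ and $Y'\sim PK$ be independent.

**Theorem 3.** *Let $P$ and $K$ depend on $n$, and suppose that $r(X,Y')^2$ is uniformly integrable. For a fixed pair $(P,K)$, this just means that $\mathbb E\,r(X,Y')^2<\infty$. If $\varepsilon n\le m\le\{1-\rho^2(P,K)-\varepsilon\}n$, then Algorithm 1 with $w_i=k(Y_i\mid\cdot)$ satisfies $\Delta\to0$.*

With Gaussian noise, the moment is finite when $P$ is Gaussian or has bounded support. By convexity, it is also finite for finite mixtures of such laws. In Example 1, we thus match the information that Gaussian thinning reserves for the mean, without using normality or the variance.

**Remark 3.** The size can be chosen from the data. Suppose also that $\rho^2\le1-4\varepsilon$. Let $\hat\rho$ be the second largest singular value of $\hat A$, and let $U$ be uniform on $[1,2]$. The conclusion of Theorem 3 holds for $\hat m=\lfloor(1-\hat\rho^2-\varepsilon U)n\rfloor$, with (1) taken conditional on $(Y,\hat m)$.

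### 4.4 Optimality

The next result applies to all conditionally valid tests, whether or not they use a subsample.

**Theorem 4.** *Fix $P$ and $K$. For bounded $f$ with $Pf=0$ and $Pf^2=1$, let $v(f)=\mathbb E\,\mathrm{Var}\{f(X_1)\mid Y_1\}$ and $dP^{(n)}=(1+f/\sqrt n)\,dP$.*

*(a) If tests $\varphi_n$ based on $(X_1,\dots,X_n,Y)$ satisfy $\mathbb E_P(\mathbb E_P[\varphi_n\mid Y]-\alpha)_+\to0$, then*

$$
\limsup_n\mathbb E_{P^{(n)}}\varphi_n\le\Phi\{\sqrt{v(f)}-z_{1-\alpha}\}.
$$

*(b) If $\liminf m/n>1-\rho^2(P,K)$, then there is an $f$ for which no rule achieves $\Delta\to0$ under both $P$ and $P^{(n)}$. This holds even for rules that output synthetic values.*

Part (b) shows that the fractions in Theorems 2 and 3 cannot be improved. Moreover, $\inf_fv(f)=1-\rho^2$. So part (a) shows that, in the least favourable direction, no selective test is asymptotically better than a classical test on $(1-\rho^2)n$ fresh observations.

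### 4.5 Several rounds of randomization

Suppose that the analyst works in $J$ rounds. In round $j$, each observation is passed through a channel with strong data processing constant at most $\eta_j$. The channel may differ across observations and may depend on everything seen in earlier rounds. We withhold $J$ pilots of size $\lceil\sqrt n\rceil$ from the analyst, and we let $Y$ denote the full transcript.

**Theorem 5.** *If $\varepsilon n\le m\le\{\prod_{j=1}^J(1-\eta_j)-\varepsilon\}n$, then the multi-round version of Algorithm 2 in Supplement A.5 satisfies $\Delta\le C_{\varepsilon,J}\,n^{-1/12}$ for every $P$.*

### 4.6 Inference after clustering or changepoint detection

Now let $X_i\sim Q_i$ be independent, with arbitrary laws. The analyst uses $Y$ to select a set $S$ of observations, such as a cluster or a segment. The selected null states that the laws $Q_i$, $i\in S$, are all equal. Since Theorem 1 concerns fixed weights, it can be applied to $S$ whatever the selection rule.

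**Theorem 6.** *Suppose that $k>0$ and $\int k(y\mid x)^6k(y\mid x')^{-5}\lambda(dy)\le b$ for all $x,x'$. Fix $q\in(0,1]$, and let $m=\lfloor q^3n/(256b^2)\rfloor$. There is an event determined by $Y$, of probability at least $1-Cn^{-1/2}$, on which the following holds for every $S$ with $|S|\ge qn$. If $Q_i=P$ for all $i\in S$, then Algorithm 1, applied to $S$ with weights $k(Y_i\mid\cdot)$, satisfies*

$$
\mathrm{TV}\{\mathrm{Law}(Z\mid Y),P^m\}\le Cn^{-1/24}.
$$

*The constant $C$ depends only on $b$ and $q$.*

In Example 2 we may take $b=\exp(15d^2/\sigma^2)$, in every dimension. Disjoint sets give conditionally independent outputs. To compare two estimated clusters, we therefore extract a sample from each and apply any two-sample test.

Under the selected null, the test keeps its level up to $Cn^{-1/24}$. If each cluster is homogeneous but their laws differ, the test has its classical power up to the same error. The value of $m$ here is a worst case over all selection rules, and Theorem 1 permits a larger one whenever $S$ has more leftover information.

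## 5 Discussion

For independent and identically distributed data, we have shown that the gap between data fission and independent splitting is asymptotically nil. The leftover information can be returned to the analyst as ordinary data, and its worst-case amount is the strong data processing complement $1-\eta(K)$.

This does not make added noise superior to sample splitting for learning about $P$. A channel is no more informative, in the less-noisy order, than one that reveals each observation with probability $\eta(K)$ (Polyanskiy and Wu, 2017). The gain is that every observation takes part in the selection, so that each can be assigned to a cluster or segment.

Our guarantees are approximate. The constants grow rapidly as $\varepsilon$ decreases, we have not optimized the exponent $1/12$, and we have not studied the algorithms numerically. The theory also leaves out regression with unperturbed continuous covariates, for which $\rho=1$. Finally, if cluster labels are themselves drawn independently and not conditioned on, the observations share one mixture distribution and the null in Section 4.6 is true. The alternatives in that section concern fixed laws $Q_i$.

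# Supplementary Materials

## A Proofs of technical results

### A.1 Preliminaries for Theorem 1

In Supplements A.1–A.3, the constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\varepsilon$. We may assume that $\delta$ is smaller than any given such constant. We write $|\cdot|$ for the Euclidean norm of a vector, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

**Removing the exceptional set.** Replace $P$ by $P'=P(\cdot\mid\mathcal E)$. The algorithm is unchanged. By Condition 3, the law of the data and the target $P^m$ each move by at most $\delta$. On $\mathcal E$, each $r_i$ is multiplied by $P(\mathcal E)/P_i(\mathcal E)=1+O(\delta)$. For $f$ as in Condition 1,

$$
\sum_i\mathrm{Var}_{P_i'}(f)\ge\mathcal I(f)-C\delta\,P(Mf^2)\ge(m+\varepsilon n-C\delta n)Pf^2 .
$$

After halving $\varepsilon$ and doubling $\delta$, we may therefore assume that $\mathcal E$ is the whole space. Then $\delta\ge1/n$, because $Pr_i=1$. Also $m+\varepsilon n\le n$, because $PM=n$.

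**Notation.** Let $r=(r_1,\dots,r_n)^\top$, $a(x)=r(x)/M(x)$ and $d\nu=M\,dP/n$. Then

$$
\mathbf 1^\top a=1,\qquad n\,\mathbb E_\nu a=\mathbf 1,\qquad |a|^2\le\max_ia_i\le C\delta .
$$

Define the $n\times n$ matrices

$$
G=\int\frac{rr^\top}{M}\,dP,\qquad D=\int\frac{rr^\top}{M}\,\frac{m}{M-m}\,dP,\qquad T=G-\frac{\mathbf 1\mathbf 1^\top}{n},\qquad \Gamma=I-G-D .
$$

We have $G=n\,\mathbb E_\nu aa^\top$, $G\mathbf 1=\mathbf 1$ and $G_{ii}\le C\delta$. The matrix $T=n\,\mathrm{Cov}_\nu(a)$ is positive semidefinite, and $T\mathbf 1=0$. Finally, $G+D=\int rr^\top(M-m)^{-1}dP$ has trace at most $\varepsilon^{-2}$.

**Lemma S1.** *The two largest eigenvalues of $G+D$ satisfy $\lambda_1\ge1+\varepsilon$ and $\lambda_2\le1-\varepsilon^2$. Its top unit eigenvector $e$ satisfies $|e^\top\mathbf 1|\ge c\sqrt n$. Moreover, $\|T\|\le1-\varepsilon^2$.*

*Proof.* For $\beta\in\mathbb R^n$, let $f=\beta^\top r/(M-m)$, and let

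$$
Q=\beta^\top(G+D)\beta=P\{(M-m)f^2\}=\sum_i\beta_iP_if .
$$

Suppose that $Pf=0$, which is one linear constraint on $\beta$. By Cauchy–Schwarz and Condition 1,

$$
Q^2\le|\beta|^2\{P(Mf^2)-\mathcal I(f)\}\le|\beta|^2P\{(M-m-\varepsilon n)f^2\}\le|\beta|^2(1-\varepsilon^2)Q .
$$

Hence $\lambda_2\le1-\varepsilon^2$. Next,

$$
\mathbf 1^\top(G+D)\mathbf 1=P\{M^2/(M-m)\}\ge n+m\ge(1+\varepsilon)n .
$$

The left side is at most $\lambda_1(e^\top\mathbf 1)^2+n$, and $\lambda_1\le\varepsilon^{-2}$. This gives the claims about $\lambda_1$ and $e$. Since $G\preceq G+D$ and $G\mathbf 1=\mathbf 1$, all other eigenvalues of $G$ are at most $1-\varepsilon^2$. ∎

It follows that $H=|\Gamma|^{-1}$ satisfies $\|H\|\le C$, that $\det(I-T)\ge c$, and that

$$
|\Gamma|=\Gamma+2(\lambda_1-1)ee^\top .
\tag{3}
$$

**Lemma S2.** *Let $\xi_1,\dots,\xi_n$ be independent centred random vectors with $|\xi_j|\le\kappa$. Let $\xi$ be their sum and $\Sigma$ its covariance. For any $N\succeq0$,*

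$$
\big|\mathbb E\,e^{-\xi^\top N\xi/2}-\det(I+\Sigma N)^{-1/2}\big|\le\|N\|^{3/2}\kappa\,\mathrm{tr}\,\Sigma .
$$

*Proof.* Let $\zeta$ be an independent centred Gaussian vector with covariance $N$. The two terms are $\mathbb E\,e^{i\zeta^\top\xi}$ and $\mathbb E\,e^{-\zeta^\top\Sigma\zeta/2}$. Given $\zeta$, compare the characteristic function of each $\zeta^\top\xi_j$ with that of a Gaussian with the same variance. Taylor's theorem bounds the difference by $(2.6/6)\,\mathbb E[|\zeta^\top\xi_j|^3\mid\zeta]$. Sum over $j$, and use $\mathbb E|\zeta^\top\xi_j|^3\le1.6\|N\|^{3/2}\kappa\,\mathbb E|\xi_j|^2$. ∎

### A.2 Approximating the permanent

Permuting the observations, while leaving the weights in place, does not change the law of the output. We therefore permute them uniformly at random. Let $A$ be the matrix with columns $a_j=a(X_j)$. The permuted sample has density

$$
L=\mathrm{per}(nA)/n!
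$$

with respect to $\nu^n$. Let $g=A\mathbf 1-\mathbf 1$, which is orthogonal to $\mathbf 1$, and define

$$
L_0=\det(I-T)^{-1/2}\exp\{-g^\top(I-T)^{-1}g/2\}.
$$

**Lemma S3.** $\mathbb E_{\nu^n}(L-L_0)^2\le C\delta^{1/2}$.

The expression of $\mathbb E L^2$ as a permanent, and the resulting bound $\mathbb EL^2\le\det(I-T)^{-1}$, are due to Han and Niles-Weed (2024). Determinantal limits for permanents appear in McCullagh (2012), Harchaoui et al. (2020) and Liang and Han (2025). We need an approximation that is uniform in the weights, and we prove it directly.

*Proof.* Let $\Lambda=\det(I-T^2)^{-1/2}$. Under $\nu^n$, the vector $g$ is a sum of independent centred vectors, with covariance $T$. Under model (2), it is again such a sum. Since $\int a\,dP_i$ is the $i$th column of $G$, its covariance is then $G-G^2=T-T^2$. Lemma S2 gives

$$
\mathbb E_{\nu^n}L_0^2=\Lambda+O(\delta^{1/2}),\qquad \mathbb E_{\nu^n}LL_0=\Lambda+O(\delta^{1/2}).
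$$

It remains to show that $\mathbb E_{\nu^n}L^2\le\Lambda+C\delta^{1/2}$.

Expanding the square gives $\mathbb E_{\nu^n}L^2=\mathrm{per}(nG)/n!$. Let $z$ be a standard complex Gaussian variable, and let $\zeta$ be an independent circular complex Gaussian vector with covariance $T$. Then $\sum_i\zeta_i=0$. By Wick's formula, $\mathrm{per}(nG)=\mathbb E\prod_i|z+\sqrt n\,\zeta_i|^2$. Factoring out $|z|^{2n}$ and absorbing the phase of $z$ into $\zeta$, we obtain

$$
\mathbb E_{\nu^n}L^2=\mathbb E\,\Pi,\qquad \Pi=\prod_i|1+\theta\zeta_i|^2,\qquad \theta^2=n/\chi,
$$

where $\chi\sim\mathrm{Gamma}(n+1,1)$ is independent of $\zeta$. By the inequality of arithmetic and geometric means,

$$
\Pi\le(1+|\zeta|^2/\chi)^n\le e^{\theta^2|\zeta|^2}.
$$

Set $\kappa=(1-\varepsilon^2)^{-1/4}$, so that $\mathbb E\,e^{\kappa^2|\zeta|^2}=\det(I-\kappa^2T)^{-1}\le C$. Using $x^n/n!\le\kappa^{-n}e^{\kappa x}$,

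$$
\mathbb E[\Pi;\,\theta^2>\kappa]\le\int_0^{n/\kappa}\frac{\mathbb E(s+|\zeta|^2)^n}{n!}\,e^{-s}\,ds\le C\kappa^{-n}e^{n(1-1/\kappa)}\le Ce^{-cn}.
$$

For every complex $x$,

$$
\log|1+x|^2\le2\,\mathrm{Re}\,x-\mathrm{Re}\,x^2+4|x|^3 .
$$

This follows from Taylor's theorem when $|x|\le1/2$, and from $\log|1+x|^2\le2\,\mathrm{Re}\,x+|x|^2$ otherwise. Let $y=-\mathrm{Re}\sum_i\zeta_i^2$. On $\{\theta^2\le\kappa\}$, we thus have

$$
\Pi-e^y\le(\log\Pi-y)_+\,\Pi\le\Big(|\theta^2-1|\,|\zeta|^2+C\sum_i|\zeta_i|^3\Big)e^{\kappa|\zeta|^2}.
$$

Now $\mathbb E|\theta^2-1|\le Cn^{-1/2}$, and $\sum_iT_{ii}^{3/2}\le C\delta^{1/2}$. By Hölder's inequality with exponent $\kappa$, the right side has expectation at most $C\delta^{1/2}$. Finally, diagonalizing $T$ in a real orthonormal basis gives $\mathbb E\,e^y=\Lambda$. ∎

### A.3 Proof of Theorem 1

Set $R=\delta^{-1/24}$ and $\omega=R^2\delta^{1/4}$. Then $R^{-2}=\omega R^2=\delta^{1/12}$. Write $X$ for the permuted sample, $M_j=M(X_j)$, and $D_X=A\,\mathrm{diag}\{m/(M_j-m)\}A^\top$.

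**Step 1: a good event.** Let $\mathcal G$ be the event that $|g|\le R$, that $|g|_\infty\le R\delta^{1/4}$, that $|\sum_jM_j^{-1}-1|\le Rn^{-1/2}$, and that each of

$$
\|AA^\top-G\|_F,\qquad \|D_X-D\|_F,\qquad |\mathrm{tr}(AA^\top-G)|,\qquad |\mathrm{tr}\,H(D_X-D)|
$$

is at most $R\delta^{1/2}$. Under $\nu^n$, each of these four quantities is the norm of a centred sum of independent terms, with second moment at most $Cn\,\mathbb E_\nu|a|^4\le C\delta$. Also

$$
\mathbb E|g|^2\le C,\qquad \mathbb E\sum_ig_i^4\le\sum_i(3G_{ii}^2+C\delta^2G_{ii})\le C\delta,
$$

and $\sum_jM_j^{-1}$ has mean one and variance at most $C/n$. Hence $\nu^n(\mathcal G^c)\le CR^{-2}$. On $\mathcal G$, we have $\|A\|_F\le C$.

**Step 2: the matrix scaling.** Work on $\mathcal G$. Consider the convex function

$$
\Theta(\beta)=\sum_j\log(a_j^\top e^\beta)-\mathbf 1^\top\beta,
$$

where the exponential acts coordinatewise. It is invariant under adding multiples of $\mathbf 1$. Substituting $e^{\beta_i}=Pw_i/\sum_lw_i(X_l)\hat p_l$ shows that solutions of Step 1 of Algorithm 1 correspond to stationary points of $\Theta$, through

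$$
\hat A_{ij}=\frac{A_{ij}e^{\beta_i}}{a_j^\top e^\beta},\qquad \hat p_j=\frac{1}{\sigma M_j\,a_j^\top e^\beta},
\tag{4}
$$

where $\sigma$ normalizes $\hat p$.

We have $\nabla\Theta(0)=g$, and $\nabla^2\Theta(0)=\mathrm{diag}(\mathbf 1+g)-AA^\top$. The latter is within $CR\delta^{1/4}$ of $I-G$ in operator norm. The Hessian is a sum of covariance matrices of tilted categorical laws, so

$$
e^{-2|\beta|_\infty}\nabla^2\Theta(0)\preceq\nabla^2\Theta(\beta)\preceq e^{2|\beta|_\infty}\nabla^2\Theta(0).
$$

Let $\beta_0=-(I-T)^{-1}g\in\mathbf 1^\perp$, so that $|\beta_0|\le CR$. Since $\beta_0=-g+T\beta_0$ and $(T^2)_{ii}\le T_{ii}\le C\delta$, we also have $|\beta_0|_\infty\le CR\delta^{1/4}$. Integrating the Hessian from $0$ to $\beta_0$ gives $|\nabla\Theta(\beta_0)|\le C\omega$.

On the unit ball around $\beta_0$ in $\mathbf 1^\perp$, the function $\Theta$ is $c$-strongly convex. It therefore has a minimizer within $C\omega$ of $\beta_0$, and this is its only stationary point up to multiples of $\mathbf 1$. In particular, $\hat p$ exists and is unique.

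Add a multiple of $\mathbf 1$ to this minimizer to obtain $\beta$ with $e^\top\beta=0$. By Lemma S1, the multiple is $O(Rn^{-1/2})$. Thus

$$
|\beta|\le CR,\qquad |\beta|_\infty\le C\omega,\qquad (I-G)\beta=-g+O(\omega),\qquad H\Gamma\beta=\beta,
\tag{5}
$$

and

$$
g^\top(I-T)^{-1}g=\beta^\top(I-G)\beta+O(\omega R).
\tag{6}
$$

Define $d_j=1-(a_j^\top e^\beta)^{-1}$. Then $|d|_\infty\le C\omega$ and $d=A^\top\beta+O(\omega R)$. Consequently,

$$
\sigma=\sum_j(1-d_j)/M_j=1+O(Rn^{-1/2}).
$$

Both $\beta$ and $\sigma$ are functions of $X$ alone.

**Step 3: a reference law.** Let $s=t/\sigma$ and $\pi_j=s/M_j$. By (4), $\hat\pi_j=\pi_j(1-d_j)$. Let $\mathcal T$ be the interval from which $t$ is drawn.

Define a law $\mathbb Q$ for $(X,s,V)$ as follows. Draw $X\sim\nu^n$. Independently, draw $s$ uniformly from $\mathcal T$. Then draw independent $V_j\sim\mathrm{Bernoulli}(\pi_j)$. For $s\in\mathcal T$, we have $1-\pi_j\ge c$, and

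$$
\frac{\pi_j}{1-\pi_j}=\{1+O(n^{-1/4})\}\frac{m}{M_j-m}.
\tag{7}
$$

Since $\nu(dx)\,s/M(x)$ is proportional to $P(dx)$, the law $\mathbb Q$ has the following property.

> $(\ast)$ Given $s$, $V$ and the observations with $V_j=0$, the observations with $V_j=1$ are independent draws from $P$.

On $\{X\in\mathcal G,\ s\in\mathcal T\}$, the actual law of $(X,s,V)$ has density $L\cdot\Upsilon$ with respect to $\mathbb Q$, where

$$
\Upsilon=\sigma\,1\{\sigma s\in\mathcal T\}\;\frac{\ell\;e^{-\hat u^\top\hat H\hat u/2}}{\mathcal Z}.
$$

Here $\ell$ is the likelihood ratio of the Bernoulli$(\hat\pi_j)$ variables to the Bernoulli$(\pi_j)$ variables, and $\mathcal Z$ is the acceptance probability in Step 3 of the algorithm. Set $\Upsilon=0$ off $\mathcal G$. Note that $\mathbb E_{\mathbb Q}[\Upsilon\mid X]\le1$.

**Step 4: completing the square.** Fix $X\in\mathcal G$ and $s\in\mathcal T$. Write $O_2(x)$ for a random term whose conditional root mean square under $\mathbb Q$ is $O(x)$. Write $O_1(x)$ when the conditional mean of its absolute value is $O(x)$.

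Let $\xi_j=(V_j-\pi_j)/(1-\pi_j)$ and $u=A\xi$. The $\xi_j$ are independent, centred and bounded, with variances (7). In particular, $u=O_2(1)$.

A direct calculation gives $\ell=\prod_j(1-d_j\xi_j)$. Hence

$$
\log\ell=-d^\top\xi-\tfrac12\sum_jd_j^2\xi_j^2+O(\omega R^2).
$$

Replacing $\xi_j^2$ by its mean costs $O_2(\omega R)$. Using $d=A^\top\beta+O(\omega R)$, (7) and the definition of $\mathcal G$, we obtain

$$
\log\ell=-\beta^\top u-\tfrac12\beta^\top D\beta+O_2(\omega R^2).
\tag{8}
$$

By (4), $\hat A_{ij}=A_{ij}\{1+O(\omega)\}$, so $\|\hat A-A\|_F\le C\omega$. Moreover,

$$
\frac{V_j-\hat\pi_j}{1-\hat\pi_j}=\frac{1-\pi_j}{1-\hat\pi_j}\,\xi_j+\frac{\pi_j}{1-\hat\pi_j}\,d_j .
$$

Therefore $\hat u=u+D\beta+O_2(\omega R)$. Likewise $\|\hat\Gamma-\Gamma\|_F\le C\omega$. The matrix absolute value is 1-Lipschitz in the Frobenius norm on symmetric matrices, so $\|\hat H-H\|\le C\omega$. Thus

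$$
\hat u^\top\hat H\hat u=(u+D\beta)^\top H(u+D\beta)+O_1(\omega R^2).
\tag{9}
$$

When the $V_j$ are Bernoulli$(\hat\pi_j)$, the vector $\hat u$ is a sum of independent centred vectors of norm $O(\delta^{1/2})$. Its covariance is within $C\omega$ of $D_X$ in trace norm. Lemma S2 gives $\mathcal Z=\det(I+D_XH)^{-1/2}+O(\omega)$.

On positive semidefinite matrices of bounded trace, $N\mapsto\log\det(I+N)-\mathrm{tr}\,N$ is Lipschitz in the Frobenius norm, since its gradient is $-N(I+N)^{-1}$. Apply this to $H^{1/2}D_XH^{1/2}$ and $H^{1/2}DH^{1/2}$. The definition of $\mathcal G$ then gives

$$
\mathcal Z=z_0+O(\omega),\qquad z_0=\det(I+DH)^{-1/2}\ge c.
\tag{10}
$$

We now combine (6), (8) and (9). Because $H\Gamma\beta=\beta$,

$$
\begin{aligned}
&\beta^\top(I-G)\beta+2\beta^\top u+\beta^\top D\beta+(u+D\beta)^\top H(u+D\beta)\\
&\qquad=(\Gamma\beta+D\beta+u)^\top H(\Gamma\beta+D\beta+u).
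\end{aligned}
$$

By (5), $\Gamma\beta+D\beta+u=-h+O(\omega)$, where

$$
h=g-u=\sum_ja_j\,\frac{1-V_j}{1-\pi_j}-\mathbf 1 .
$$

The vector $h$ depends only on $s$, $V$ and the observations with $V_j=0$. Define, on the whole sample space,

$$
F=\det(I-T)^{-1/2}z_0^{-1}e^{-h^\top Hh/2}\le C .
$$

We have shown that on $\mathcal G$,

$$
L_0\Upsilon=\sigma\,1\{\sigma s\in\mathcal T\}\,Fe^{\vartheta},\qquad \vartheta=O_1(\omega R^2).
$$

Also, $\mathbb Q(\sigma s\notin\mathcal T\mid X)\le CRn^{-1/4}$ on $\mathcal G$. Use $(1-e^x)_+\le|x|$, Step 1 and Lemma S3 to conclude that

$$
\mathbb E_{\mathbb Q}(F-L\Upsilon)_+\le\mathbb E_{\mathbb Q}(F-L_0\Upsilon)_++\mathbb E_{\nu^n}|L-L_0|\le C\delta^{1/12}.
\tag{11}
$$

**Step 5: normalization.** Under $\mathbb Q$ and given $s$, the vector $h$ is a sum of independent centred vectors of norm $O(\delta^{1/2})$. By (7), its covariance is within $Cn^{-1/4}$ of $T+D$ in trace norm. Lemma S2 gives

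$$
\mathbb E_{\mathbb Q}F=\left\{\frac{\det(|\Gamma|+D)}{\det(I-T)\,\det(|\Gamma|+T+D)}\right\}^{1/2}+O(\delta^{1/4}).
$$

Write (3) as $|\Gamma|=\Gamma+vv^\top$. Then

$$
|\Gamma|+D=I-G+vv^\top,\qquad |\Gamma|+T+D=I-\mathbf 1\mathbf 1^\top/n+vv^\top .
$$

If a symmetric matrix $N$ has kernel spanned by $\mathbf 1$, then $\det(N+vv^\top)$ equals $(v^\top\mathbf 1)^2/n$ times the product of the nonzero eigenvalues of $N$. That product is $\det(I-T)$ in the first case and $1$ in the second. Hence $\mathbb E_{\mathbb Q}F=1+O(\delta^{1/4})$.

**Step 6: conclusion.** Let $\mathbb Q_F$ be the law with density $F/\mathbb E_{\mathbb Q}F$ with respect to $\mathbb Q$. Since $F$ is a function of the variables conditioned on in $(\ast)$, the law $\mathbb Q_F$ also satisfies $(\ast)$.

Under $\mathbb Q$ and given $s$, the count $\sum_jV_j$ is Binomial$(n,s/n)$, and $s\ge m+n^{3/4}$. As $F$ is bounded, $\mathbb Q_F(\sum_jV_j<m)\le Cn^{-1/2}$. Under $\mathbb Q_F$, the output of Step 4 of the algorithm is therefore within $Cn^{-1/2}$ of $P^m$.

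By (11) and Step 5, every set of outputs has actual probability at least its $\mathbb Q_F$-probability minus $C\delta^{1/12}$. This proves the theorem. It also shows that $\{X\in\mathcal G,\ s\in\mathcal T\}$ has actual probability at least $1-C\delta^{1/12}$, so (10) proves Remark 2. ∎

### A.4 The cost of capping the weights

Fix $\gamma\in(0,1)$, and set $b=\lceil2/\gamma\rceil$ and $B=8b^2$. Let

$$
\phi_y(s)=P\min\{k(y\mid\cdot)/s,\,1\}.
$$

We call $\tau$ *calibrated at $y$* for $(P,K)$ if $\phi_y(s)\le2/B$ for all $s>\tau(y)$, and either $\tau(y)=0$ or $\phi_y(\tau(y))\ge1/(2B)$.

**Lemma S4.** *Suppose that $\tau$ is calibrated at every $y$, and let $\bar k(y,x)=\min\{k(y\mid x),\tau(y)\}$. For all bounded $f$ and $g$,*

$$
\iint\{f(x)-g(y)\}^2\,\bar k(y,x)\,\lambda(dy)P(dx)\ge\{1-\eta(K)-\gamma\}\mathrm{Var}_P(f).
$$

*Moreover, $\int\bar k(y,x)\,\lambda(dy)\ge1-\eta(K)-\gamma$ for $P$-almost every $x$.*

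*Proof.* We prove the first claim in a slightly more general form, in which $f$ may also depend on an independent random sign. Assume that $f$ has mean zero and variance one.

Draw $b$ independent points $x_1,\dots,x_b$ from $P$, with their signs. Let $f_j$ be the corresponding values of $f$, and let $k_j=k(y\mid x_j)$. Define $g^*(y)=g(y)$ if $\max_jk_j\le\tau(y)$. Otherwise let $g^*(y)=f_l$, where $l$ is the first index maximizing $k_l$.

Apply the definition of $\eta=\eta(K)$ to the empirical distribution of the $b$ points. Writing $\bar f$ for the average of the $f_j$, we get

$$
\begin{aligned}
(1-\eta)\frac1b\sum_j(f_j-\bar f)^2&\le\frac1b\sum_j\int(f_j-g^*)^2k_j\,d\lambda\\
&\le\frac1b\sum_j\int(f_j-g)^2\,\bar k(y,x_j)\,d\lambda+\frac2b\sum_{j\ne l}(f_j^2+f_l^2)\int k_j\,1\{k_j\le k_l,\ k_l>\tau\}\,d\lambda .
\end{aligned}
$$

Take expectations. The left side becomes $(1-\eta)(1-1/b)$, and the first sum on the right becomes the integral in the statement.

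In a term containing $f_j^2$, integrate first over $x_l$. Calibration gives $P\{k(y\mid\cdot)>\tau(y)\}\le2/B$, so the term has expectation at most $2/B$. In a term containing $f_l^2$, integrate first over $x_j$. When $k_l>\tau$, we have $P\min\{k(y\mid\cdot),k_l\}\le2k_l/B$, so this term also has expectation at most $2/B$.

The second sum therefore contributes at most $8b/B=1/b$. Since $2/b\le\gamma$, the first claim follows. For the second claim, take $g=0$, and let $f$ be the random sign times the indicator of an arbitrary set. ∎

### A.5 Proof of Theorems 2 and 5

Let $\gamma=\varepsilon/(8J)$, with $B$ as in Supplement A.4. For $J=1$ this is the constant in Algorithm 2. Constants now depend on $\varepsilon$ and $J$, and we may assume that $n$ is large.

**The multi-round algorithm.** Start with all non-pilot observations retained and $w_i=1$. In round $j$, carry out the following for each retained $i$, with channel density $k_i$ and output $Y_i$.

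1. Keep each point $x$ of the $j$th pilot independently with probability $w_i(x)$. Compute $\tau_i$ from the kept points as in Algorithm 2, with $\tau_i=0$ if there are none.
2. Retain $X_i$ with probability $\min\{1,\tau_i(Y_i)/k_i(Y_i\mid X_i)\}$. If it is retained, multiply $w_i$ by $\min\{k_i(Y_i\mid\cdot)/\tau_i(Y_i),1\}$.

After round $J$, apply Algorithm 1 to the retained observations. For $J=1$ this is Algorithm 2. Releasing the noisy copies of the pilot is then harmless, because nothing else depends on them.

Condition on the transcript, the pilots used so far with their random choices, and the retention indicators. The retained observations then follow model (2) with the current weights. We set $r_i=0$ for observations that are not retained.

**Calibration.** Suppose inductively that $Pw_i\ge(2B)^{-(j-1)}$ for each retained $i$ before round $j$. Except with probability $e^{-c\sqrt n}$, at least $c\sqrt n$ pilot points are kept for observation $i$. Given their number, they are independent draws from $P_i$.

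Apply this with $\phi_y(s)=\int_0^1P_i\{k_i(y\mid\cdot)>us\}\,du$. For each fixed $y$, the Dvoretzky–Kiefer–Wolfowitz inequality shows that the empirical version of $\phi_y$ is uniformly within $1/(2B)$ of $\phi_y$, except with probability $Ce^{-c\sqrt n}$. In that case $\tau_i$ is calibrated at $y$ for $P_i$ and the current channel.

For the analysis, wherever $\tau_i$ is not calibrated, replace it by the threshold computed from $P_i$ itself, which is calibrated. Given the past, $Y_i$ is independent of the pilot. So this changes the run of the algorithm with probability at most $Cne^{-c\sqrt n}$. We may thus assume calibration everywhere. The induction then continues, and $r_i\le(2B)^J$ throughout.

**One round.** Condition on the past and on the current pilot with its random choices. Let primes denote values after round $j$, and let $\theta_j=1-\eta_j-\gamma$, which is positive. The functions $r_i'$ are independent.

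The probability that $i$ is retained with $Y_i\in dy$ is $P_i\bar k_i(y,\cdot)\,\lambda(dy)$. In that case, $r_i'=r_i\,\bar k_i(y,\cdot)/P_i\bar k_i(y,\cdot)$. Apply Lemma S4 to $P_i$, with $g(y)$ equal to the mean of $f$ under the updated law. Summing over $i$ gives

$$
\mathbb EM'(x)\ge\theta_jM(x)\quad\text{for $P$-almost every }x,\qquad \mathbb E\,\mathcal I'(f)\ge\theta_j\,\mathcal I(f).
$$

Write $\mathcal I'(f)=P(M'f^2)-\langle f,\Psi f\rangle$, where $\Psi=\sum_ir_i'\otimes r_i'$ acts on $L^2(P)$. Independence gives $\mathbb E\|\Psi-\mathbb E\Psi\|_{\mathrm{HS}}^2\le Cn$ in the Hilbert–Schmidt norm. Let $\mathcal E_j=\{x:|M'(x)-\mathbb EM'(x)|\le\gamma n\}$. Hoeffding's inequality gives $\mathbb E\,P(\mathcal E_j^c)\le2e^{-cn}$.

Hence, with probability at least $1-C/n$, we have $P(\mathcal E_j^c)\le n^{-2}$, and

$$
M'\ge\theta_jM-\gamma n\quad\text{on }\mathcal E_j,\qquad \mathcal I'(f)\ge\theta_j\mathcal I(f)-2\gamma n\,Pf^2
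$$

for all bounded $f$ vanishing off $\mathcal E_j$. We discard null sets from $\mathcal E_j$ as needed.

**Conclusion.** Initially $M=n_1$ and $\mathcal I(f)=n_1\mathrm{Var}_P(f)$, where $n_1=n-J\lceil\sqrt n\rceil$. Iterate the last display, and let $\mathcal E=\bigcap_j\mathcal E_j$. For large $n$,

$$
n_1\prod_j\theta_j-2J\gamma n\ge n\prod_j(1-\eta_j)-3J\gamma n-J\lceil\sqrt n\rceil\ge m+\varepsilon n/2 .
$$

So Condition 1 of Theorem 1 holds with margin $\varepsilon n/2$. The number of retained observations equals $PM$, and so it lies between $cn$ and $n$. Since the $r_i$ are bounded, Conditions 2 and 3 hold with $\delta=C/n$ and a smaller constant in place of $\varepsilon$.

Theorem 1 bounds the conditional total variation distance by $Cn^{-1/12}$. By convexity, the same bound holds on average when we condition on $Y$ alone. ∎

### A.6 Proof of Theorem 3 and Remark 3

Here the functions $r_i=r(\cdot,Y_i)$ are independent and identically distributed, and $\mathbb E\,r_i(x)=1$ for $P$-almost every $x$. Fix $\delta>0$ and $\gamma\in(0,\varepsilon/4]$, and let

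$$
\mathcal E=\{x:|M(x)-n|\le\gamma n,\ \max_ir_i(x)\le\delta n\}.
$$

Let $X\sim P$ be independent of $Y$. The variables $\{M(X)-n\}^2/n$ are uniformly integrable. To see this, truncate $r$ at a large level $b$. The bounded part contributes a centred sum with fourth moment at most $Cb^4n^2$. The remainder contributes a centred sum with second moment at most $n\,\mathbb E[r^2;r>b]$.

The event $\{|M(X)-n|>\gamma n\}$ has probability $O(1/n)$, and on it $n+M\le C_\gamma(M-n)^2/n$. Therefore

$$
\mathbb E\int_{\mathcal E^c}(n+M)\,dP\le o(1)+3n^2\Pr\{r(X,Y')>\delta n\}\le o(1)+3\delta^{-2}\,\mathbb E[r^2;r>\delta n]\to0 .
$$

The variables $Pr_i^2=\|r_i\otimes r_i\|_{\mathrm{HS}}$ are also uniformly integrable. By truncation and Chebyshev's inequality, $\sum_iPr_i^2\le Cn$ with probability tending to one. In the same way, $\Psi=\sum_ir_i\otimes r_i$ satisfies $\|\Psi-\mathbb E\Psi\|_{\mathrm{HS}}=o_P(n)$.

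If $Pf=0$, then $\langle f,\mathbb E\Psi f\rangle=n\,\mathrm{Var}\,\mathbb E[f(X_1)\mid Y_1]\le n\rho^2Pf^2$. So with probability tending to one, every such bounded $f$ that vanishes off $\mathcal E$ satisfies

$$
\mathcal I(f)\ge(1-\rho^2-2\gamma)n\,Pf^2\ge(m+\varepsilon n/2)Pf^2 .
$$

All conditions of Theorem 1 hold, with a constant that does not depend on $\delta$. Thus $\limsup\Delta\le C\delta^{1/12}$, and we let $\delta\to0$.

For Remark 3, Supplement A.3 shows that $\|\hat A\hat A^\top-G\|\le C\omega$ outside an event of probability $C\delta^{1/12}$, where $G$ is computed under $P(\cdot\mid\mathcal E)$. By the definition of $\mathcal E$ and uniform integrability, $G$ is within $O(\gamma+\delta)+o_P(1)$ of $n^{-1}\int rr^\top dP$ in operator norm. This last matrix has the same nonzero eigenvalues as $\Psi/n$, and the two largest eigenvalues of $\mathbb E\Psi/n$ are $1$ and $\rho^2$. As $\gamma$ and $\delta$ are arbitrary, $\hat\rho^2-\rho^2\to0$ in probability.

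We can therefore couple $U$ with a uniform variable $U'$ on $[1,2]$, independent of the data, so that $\hat m=\lfloor(1-\rho^2-\varepsilon U')n\rfloor$ with probability tending to one. Apply Theorem 3 conditionally on $U'$. ∎

### A.7 Proof of Theorem 4

Let $g(y)=\mathbb E_P[f(X_1)\mid Y_1=y]$ and $v=v(f)=1-\mathbb E\,g(Y_1)^2$. The conditional likelihood ratio of $P^{(n)}$ to $P$ given $Y$ is

$$
\ell_n=\prod_i\frac{1+f(X_i)/\sqrt n}{1+g(Y_i)/\sqrt n}.
$$

Under $P$,

$$
\log\ell_n=n^{-1/2}\sum_i\{f(X_i)-g(Y_i)\}-v/2+o_P(1).
$$

The summands are bounded, and they are conditionally independent and centred. By Lindeberg's theorem, the conditional law of $\log\ell_n$ converges in probability to that of $N\sim N(-v/2,v)$.

For every $c>0$,

$$
\mathbb E_{P^{(n)}}[\varphi_n\mid Y]\le c\,\mathbb E_P[\varphi_n\mid Y]+1-\mathbb E_P[\min(\ell_n,c)\mid Y].
$$

Under $P$, the right side is at most $c\alpha+1-\mathbb E\min(e^N,c)+o_P(1)$. The same holds under $P^{(n)}$, by contiguity. Take expectations and minimize over $c$. By the Neyman–Pearson lemma, the minimum is $\Phi(\sqrt v-z_{1-\alpha})$. This proves (a).

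For (b), choose $f$ and $a$ with $v(f)<a<\liminf m/n$. This is possible because bounded functions are dense in $L^2(P)$. Suppose that $\Delta\to0$ under both laws. The test that rejects when $\sum_{j\le m}f(Z_j)>z_{1-\alpha}\sqrt m$ then satisfies the hypothesis of (a). Its limiting power is at least $\Phi(\sqrt a-z_{1-\alpha})$, which contradicts (a). ∎

### A.8 Proof of Theorem 6

At most $1/q$ distinct laws occur at least $qn$ times among the $Q_i$. It suffices to treat one such law $P$. Let $I=\{i:Q_i=P\}$, and for $i\in I$ let $r_i=k(Y_i\mid\cdot)/PK(Y_i)$. These functions are independent. For every $x$, Jensen's inequality gives

$$
\mathbb E\,r_i(x)=1,\qquad \mathbb E\,r_i(x)^6\le b,\qquad \mathbb E\,r_i(x)^{-1}\le b .
$$

Let $c_0=q/(8b)$, so that $\Pr\{r_i(x)<c_0\}\le q/8$. Let $M_I=\sum_{i\in I}r_i$, and let $\mathcal E$ be the set of $x$ for which

$$
M_I(x)\le2n,\qquad \max_{i\in I}r_i(x)\le\sqrt n,\qquad \#\{i\in I:r_i(x)<c_0\}\le qn/4 .
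$$

Rosenthal's inequality gives $\mathbb E\{M_I(x)-|I|\}^6\le Cn^3$. Together with the inequalities of Markov and Hoeffding, this yields $\Pr(x\notin\mathcal E)\le Cn^{-2}$ and $\mathbb E[M_I(x);M_I(x)>2n]\le Cn^{-2}$. Hence $\mathbb E\int_{\mathcal E^c}(n+M_I)\,dP\le C/n$.

So with probability at least $1-Cn^{-1/2}$, this integral is at most $n^{-1/2}$ and, by Chebyshev's inequality, $\sum_{i\in I}Pr_i^2\le2bn$. This event does not depend on $S$.

On this event, take any $S\subseteq I$ with $|S|\ge qn$, and compute $M$ and $\mathcal I$ from $S$. For $x,x'\in\mathcal E$, at least $qn/2$ indices $i\in S$ have both $r_i(x)\ge c_0$ and $r_i(x')\ge c_0$. Thus $M\ge c_0qn/2$ on $\mathcal E$. For bounded $f$ vanishing off $\mathcal E$ with $Pf=0$,

$$
\mathcal I(f)\ge\frac12\int_{\mathcal E}\int_{\mathcal E}\{f(x)-f(x')\}^2\sum_{i\in S}r_i(x)r_i(x')\,P(dx)P(dx')\ge\frac{c_0^2qn}{2}\,P(\mathcal E)\,Pf^2 .
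$$

Since $m=\lfloor c_0^2qn/4\rfloor$, the conditions of Theorem 1 hold for large $n$, with $\delta=Cn^{-1/2}$ and with $\varepsilon$ depending only on $b$ and $q$. This gives the bound $Cn^{-1/24}$. ∎
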